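# The full Bollobás–Riordan polynomial as an invariant of virtual and twisted links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chmutov and Pak expressed the Kauffman bracket of the medial link of a ribbon graph $G$ through the Bollobás–Riordan polynomial $R_G$ on the surface $xyz^2=1$. We remove this restriction. We construct a polynomial link invariant, unchanged by stabilization of the ambient surface, whose value on the medial link of the edge-doubled graph is the full four-variable polynomial $R_G$. This holds for every ribbon graph, orientable or not, and the Chmutov–Pak theorem is one slice of the identity. The main step is to extend the HOMFLYPT polynomial to virtual links and to co-oriented twisted links. We prove that their HOMFLYPT skein modules are free, with bases indexed by flat links.

## 1. Introduction

For a ribbon graph, let $e,k,r,n,\mathrm{bc}$ denote the number of edges, the number of components, the rank, the nullity and the number of boundary circles. Put $o(F)=0$ if $F$ is orientable and $o(F)=1$ otherwise. Up to a shift of $x$, the Bollobás–Riordan polynomial [BR] is the sum over spanning subgraphs
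$$R_G(x,y,z,w)=\sum_{F\subseteq G}x^{r(G)-r(F)}y^{n(F)}z^{k(F)-\mathrm{bc}(F)+n(F)}w^{o(F)}.$$
The Kauffman bracket $[D](A,B,d)$ of a diagram is the sum over its states of $A^{\#A\text{-splittings}}B^{\#B\text{-splittings}}d^{\#\text{circles}-1}$. For oriented $G$, with medial alternating diagram $L_G$, Chmutov and Pak [CP1] proved
$$[L_G](A,B,d)=A^{r(G)}B^{n(G)}d^{k(G)-1}R_G\Big(\frac{Bd}{A},\frac{Ad}{B},\frac1d,1\Big).\tag{1}$$
As they point out, this sees $R_G$ only on the surface $xyz^2=1$. The link invariant derived from it, the Jones polynomial, sees only a curve in that surface.

### Previous results

* Identity (1) has been extended to checkerboard colourable virtual links [CP2], to all classical links [DFKLS], and to all virtual links [CV, Ch]. There are decorated versions for the arrow polynomial [BBC] and for twisted knotoids [CDELM]. In these identities the number $k(F)$ carries no weight, which is the condition $xyz^2=1$.
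* Moffatt [Mo], extending work of Jaeger [Ja] and Traldi, replaced the edges of an oriented $G$ by clasps. The two-variable HOMFLYPT polynomial of the resulting link in $G\times I$ is equivalent to $R_G$, again on $xyz^2=1$.
* Krushkal [Kr] added a homological variable to the Jones polynomial. For alternating links he identified the result with a two-variable specialization of his four-variable graph polynomial.

Moffatt and Krushkal also consider refinements indexed by conjugacy classes in $\pi_1$, or by subgroups of $H_1$, of the ambient surface. These depend on that surface.

The HOMFLYPT skein module of a *fixed* thickened surface was computed by Przytycki [Pr] and Lieberum [Lie]. For virtual links, Morozov, Morozov and Popolitov [MMP] gave computational evidence for an extension of the HOMFLYPT polynomial with additional free parameters. I know of no earlier proof that an extension exists.

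### New results

Below, a *link* is an oriented virtual link or a co-oriented twisted link (see §2). Put
$$\Lambda=\mathbb Z[v^{\pm1},s^{\pm1}],\qquad d=\frac{v^{-1}-v}{s},$$
and consider the HOMFLYPT relations
$$v^{-1}L_+-vL_-=sL_0,\qquad L\sqcup O=d\,L,\tag{2}$$
where $O$ is the unknot. Let $J_G$ be the medial alternating link of the ribbon graph obtained by replacing each edge of $G$ with two parallel edges.

**Theorem 1.** There is a link invariant $\Omega(L)\in\mathbb Q[v^{\pm1},s^{\pm1},a,w]$ with the following properties, where $A=vs$ and $B=v^2$.

1. For every ribbon graph $G$, orientable or not,
$$\Omega(J_G)=A^{r(G)}B^{n(G)}(ad)^{k(G)}\,R_G\Big(a\frac{Bd}{A},\frac{Ad}{B},\frac1d,w\Big).\tag{3}$$
2. The invariant $P=\Omega|_{a=w=1}$ takes values in $\Lambda$ and satisfies (2). At $v=t$, $s=t^{1/2}-t^{-1/2}$, it is $d$ times the Jones polynomial of every nonempty link.
3. $P(J_G)=d\,[L_G](A,B,d)$.

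The arguments of $R_G$ in (3) are
$$x=\frac{a(1-v^2)}{s^2},\qquad y=v^{-2}-1,\qquad z=\frac{s}{v^{-1}-v},\qquad w.$$
They are algebraically independent, and $xyz^2=a$. Thus, given $r(G)$, $n(G)$ and $k(G)$, **the link invariant $\Omega(J_G)$ and the whole polynomial $R_G$ determine each other.**

Setting $a=w=1$ and using part 3 recovers (1) in full. Indeed, both sides of (1) are homogeneous in $A,B$, and $A/B$ and $d$ are algebraically independent.

The existence of $\Omega$ rests on the next theorem. A *flat link* is a link up to crossing changes. Call it *reduced* if it is not of the form $\mu\sqcup O$. The empty link is reduced.

**Theorem 2.** In either the virtual or the twisted theory, let $\mathcal S$ be the $\Lambda$-module generated by all links subject to (2). For each reduced flat link $\mu$, choose a diagram $T_\mu$ representing it with the fewest crossings. Then $\mathcal S$ is free with basis $\{T_\mu\}$.

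So the HOMFLYPT polynomial extends to all virtual links, and its values on the nonempty $T_\mu$ can be prescribed arbitrarily. The paper [MMP] asks whether the skein relation determines the value on the virtual Hopf link, and checks diagrams with up to seven crossings. The answer is no. The two components cross an odd number of times, so the one-crossing diagram can be taken as a basis element.

**Sources of the methods.** The sum over sublinks in §3 is Lickorish's formula for the classical invariant $\Theta$ of [CJKL]. Integration of singular link invariants, and its use for HOMFLYPT power series, follow Lin [Lin] and Kalfagianni–Lin [KL]. The induction in §5 is modelled on Kuperberg's destabilization argument [Ku]. The curve shortening in §7 follows Hass–Scott [HS] and de Graaf–Schrijver [GS].

## 2. Conventions

Surfaces are closed and may be disconnected. Let $\widetilde\Sigma$ be the canonically oriented orientation double cover of $\Sigma$, with deck transformation $\tau$. Put
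$$\widetilde M=\widetilde\Sigma\times(-1,1),\qquad \iota(p,u)=(\tau p,-u),\qquad M_\Sigma=\widetilde M/\iota .$$
The manifold $M_\Sigma$ is oriented, and the *collar* $\widetilde\Sigma\times(0,1)$ embeds in it. A diffeomorphism $\psi$ of $\Sigma$ acts on $M_\Sigma$ through its orientation-preserving lift $\widetilde\psi$.

A *link on $\Sigma$* is a link in $M_\Sigma$ whose preimage in $\widetilde M$ is oriented so that $\iota$ reverses the orientation. Components are unordered, and each has two oriented lifts.

Equivalently, each component of a diagram carries a normal direction. A local orientation of $\Sigma$ converts this into an ordinary oriented diagram. Changing the local orientation turns the picture over and reverses all strands. Hence crossing signs, oriented smoothings, and $A$- and $B$-splittings are well defined. For oriented $\Sigma$ we obtain exactly the oriented links in $\Sigma\times I$.

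An *abstract diagram* is a diagram with its regular neighbourhood, up to diffeomorphism. *Stable equivalence* is generated by isotopy in $M_\Sigma$ and by equality of abstract diagrams. There are two theories.

* Oriented surfaces and orientation-preserving diffeomorphisms give **oriented virtual links** [CKS].
* All surfaces and all diffeomorphisms give **co-oriented twisted links** (compare [Bo]).

The proofs apply to both. An invariant in the second theory is also an invariant in the first. A component without crossings has an annular neighbourhood, so it is stably a split unknot.

To draw $J_G$, cap off $G$ with discs and take the boundary circles of the vertex discs, with outward normals. Along each edge, push out a finger from each end and hook the two fingers in a clasp with two positive crossings. The components of $J_G$ correspond to the vertices of $G$.

## 3. Proof of Theorem 1, assuming Theorem 2

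We work in the twisted theory.

**The invariant $P$.** Put $d_0=-t^{1/2}-t^{-1/2}$ and let $\mathrm{wr}$ denote the writhe. By Kauffman's local computation,
$$V(D)=(-t^{3/4})^{\mathrm{wr}(D)}\,d_0\,[D](t^{-1/4},t^{1/4},d_0)\in\mathbb Z[t^{\pm1/2}]$$
is a stable invariant satisfying (2) at $v=t$, $s=t^{1/2}-t^{-1/2}$.

This specialization sends $(v-1)/s$ to $t^{1/2}$, so each $V(T_\mu)$ has a preimage in $\Lambda$. Choose one and call it $P(T_\mu)$, with $P(\varnothing)=1$. By Theorem 2 these values define a $\Lambda$-valued invariant $P$ that satisfies (2) and specializes to $V$.

**The invariant $\Omega$.** For disjoint sublinks, let $\mathrm{lk}$ be half the sum of the signs of the crossings between them. It is a stable invariant. Define
$$\Theta(L;a)=\sum_{\{L_1,\dots,L_p\}}a(a-1)\cdots(a-p+1)\;v^{2\sum_{i<j}\mathrm{lk}(L_i,L_j)}\prod_{i=1}^pP(L_i),$$
summed over the partitions of $L$ into nonempty sublinks. Next define
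$$\Theta^{\mathrm{or}}(L;a)=\sum_{L'}v^{\mathrm{lk}(L',\iota L')}\,\Theta(L';a/2),$$
where $L'\subset\widetilde M$ runs over the links consisting of one lift of each component of $L$. The exponent is an integer, since $\iota$ pairs the crossings involved. Finally put
$$\Omega=w\,\Theta+(1-w)\,\Theta^{\mathrm{or}}.$$
Taking sublinks and lifts is compatible with stable equivalence, so $\Omega$ is an invariant. Since $\Theta(L;1)=P(L)$, part 2 holds.

**The value on $J_G$.** Apply $L_+=v^2L_-+vsL_0$ to one crossing of each clasp. Switching the crossing unhooks the fingers, which deletes the edge. Smoothing it and removing a kink leaves the two long sides of the edge ribbon. Therefore
$$P(J_G)=\sum_{F\subseteq G}\omega(F),\qquad \omega(F)=A^{e(F)}B^{e(G)-e(F)}d^{\mathrm{bc}(F)}.\tag{4}$$
The states of $L_G$ are the curve systems $\partial F$, with $A$-splittings at the edges of $F$. So (4) proves part 3.

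Let $a$ be a positive integer. Then $\Theta(J_G;a)$ is a sum over colourings of the vertices with $a$ colours. The sublink on a vertex set $X$ is $J_{G[X]}$, where $G[X]$ is the induced ribbon subgraph. Each edge with differently coloured ends contributes $v^2=B$ through the linking numbers.

Apply (4) to each colour class. A colouring then contributes the sum of $\omega(F)$ over those $F$ on whose components it is constant. Exchanging the sums, as in the Fortuin–Kasteleyn expansion, gives
$$\Theta(J_G;a)=\sum_F a^{k(F)}\omega(F).\tag{5}$$
Both sides are polynomials in $a$, so (5) holds identically.

The preimage of $J_G$ in $\widetilde M$ is $J_{\widetilde G}$, where $\widetilde G$ is the orientation double cover of $G$. A lift $L'$ is a choice $X$ of an orientation of each vertex disc, and $L'=J_{\widetilde G[X]}$. An edge compatible with these orientations has exactly one lift in $\widetilde G[X]$. Any other edge has none, and contributes $2$ to $\mathrm{lk}(L',\iota L')$.

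By (5), the choice $X$ therefore contributes the sum of $(a/2)^{k(F)}\omega(F)$ over the subgraphs $F$ that it orients. An orientable $F$ has $2^{k(F)}$ orientations. Hence $\Theta^{\mathrm{or}}(J_G;a)$ is the sum (5) restricted to orientable $F$, and
$$\Omega(J_G)=\sum_F a^{k(F)}w^{o(F)}\omega(F).$$
Since $r(G)-r(F)=k(F)-k(G)$ and $r(F)+n(F)=e(F)$, this equals the right side of (3) term by term. ∎

In particular, $\Omega(J_G)$ does not depend on the choices made in defining $P$. The rest of the paper proves Theorem 2.

## 4. Integration on a fixed surface

Let $H$ be a torsion-free abelian group. Let $f$ be an $H$-valued stable invariant of links with one transverse double point, and assume:

* **(I1)** $f=0$ when the double point is the vertex of a small kink.
* **(I2)** For every link with two double points,
$$f(L_{\times+})-f(L_{\times-})=f(L_{+\times})-f(L_{-\times}).$$

**Theorem 3.** Choose one link in each flat link, and assign it a value in $H$. There is a unique stable invariant $\Phi$ with these values such that
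$$\Phi(L_+)-\Phi(L_-)=f(L_\times).$$

Uniqueness is immediate. Existence occupies this section and the next.

A generic homotopy of links on $\Sigma$ is an isotopy apart from finitely many crossing changes. Its *integral* is the sum of the terms $\pm f(L_\times)$ over these changes, with the plus sign for a change from negative to positive.

**Lemma 4.** The integral depends only on the initial and final links $L,L'$ on $\Sigma$. We denote it by $\Delta_\Sigma(L,L')$.

*Proof.* Let $L$ have $m$ components, and let $\mathcal X$ be the space of smooth maps of $m$ ordered circles to $\widetilde M$. After ordering, lifting and parametrizing the components, a homotopy becomes a path in $\mathcal X$. Singularities always refer to the projected maps into $M_\Sigma$.

*Contractible loops.* We use the standard general position statement of Vassiliev theory (see [Lin, KL]). In a generic disc of maps from circles to a 3-manifold, the non-embeddings form a graph. Its edges consist of maps with one transverse double point. Its interior vertices are either four-valent, with two double points, or univalent, where a small kink shrinks to a cusp.

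By (I2) and (I1), the integral around each vertex vanishes. So on each component of $\mathcal X$ the integral defines a homomorphism $\pi_1\to H$.

*All loops.* Choose a base link whose $i$-th component $K_i$ lies in a layer $S_i\times I_i$ of the collar. Here $S_i$ is a component of $\widetilde\Sigma$, and the intervals $I_i$ are disjoint. Take $K_i$ to be a small unknot if it is null-homotopic.

Then $\pi_1\mathcal X$ is the product of the groups $\Pi_i=\pi_1(\mathrm{Map}(S^1,S_i\times I_i),K_i)$. Isotopies of $K_i$ in its layer have integral zero. Since $H$ is torsion-free, it suffices to show that they represent a subgroup of finite index in $\Pi_i$.

If $S_i$ is not a sphere, tracing a base point identifies $\Pi_i$ with the centralizer of $[K_i]$ in $\pi_1S_i$. There are three cases.

* If $K_i$ is a small unknot, it can be carried along any loop.
* If $S_i$ is a torus, translations represent the whole centralizer.
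* Otherwise the centralizer is infinite cyclic, and sliding $K_i$ along itself represents a nontrivial element.

If $S_i$ is a sphere, then $\Pi_i\cong\pi_2S^2=\mathbb Z$. Sweep the small circle through the parallels from one pole to the other, carry it back, and turn it over in a small ball. This isotopy traces a torus mapping to $S^2$ with degree $\pm1$, so it represents a nontrivial element.

Thus the integral is a function $\Delta(\ell,\ell')$ of the endpoints in $\mathcal X$.

*Labels.* Orientation-preserving reparametrization is realized by a path of embeddings. The choices of order and lifts are permuted by the finite group $(\mathbb Z/2)^m\rtimes\mathfrak S_m$, which acts on $\mathcal X$ and preserves integrals. Suppose $g$ has order $N$ and $g\ell$ lies in the component of $\ell$. Then
$$N\Delta(\ell,g\ell)=\Delta(\ell,g^N\ell)=0,$$
so $\Delta(\ell,g\ell)=0$. Hence the choices do not matter. ∎

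## 5. Integration under stable equivalence

Fix the number $m$ of link components. We discard all components of a surface that miss the diagram. Then $\chi(\Sigma)\le 2m$.

A diagram is *cellular* if all its faces are discs. Let $\Sigma(D)$ be the surface obtained by capping a regular neighbourhood of $D$ with discs, and put $\chi(D)=\chi(\Sigma(D))$. If $D$ lies on $\Sigma$, then $\chi(D)\ge\chi(\Sigma)$, with equality exactly when $D$ is cellular.

A *reducing curve* for $D$ is a simple closed curve disjoint from $D$ that bounds no disc disjoint from $D$. One exists exactly when $D$ is not cellular.

A homotopy class of links on $\Sigma$ is *irreducible* if all its diagrams are cellular. A link component is *removable* if it is null-homotopic and is not the only link component on a sphere.

We use three moves between homotopic non-cellular diagrams.

* **(a)** An ambient isotopy of $\Sigma$.
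* **(b)** A homotopy in the complement of a reducing curve.
* **(c)** A change from $E\cup O$ to $E'\cup O$, with $E$ homotopic to $E'$. Here $O$ is a removable component, drawn in each diagram as the boundary of a disc disjoint from the rest.

Move (a) preserves the abstract diagram and has $\Delta_\Sigma=0$. The other two have the following property.

> **(∗)** The two abstract diagrams are also homotopic on a surface $\Sigma'$ with $\chi(\Sigma')>\chi(\Sigma)$, and $\Delta_{\Sigma'}=\Delta_\Sigma$.

For (b), cut along the reducing curve, cap with discs, and discard any empty component. A one-sided cut raises $\chi$ by $1$. A two-sided cut raises it by $2$, and a discarded component is not a sphere, so it has $\chi\le1$. The homotopy transfers to the new surface, and its singular links keep their stable types.

For (c), keep $O$ in a small ball far out in the collar while $E$ moves. The singular links are stably $E_\times\sqcup O$. The same ones occur if $O$ is put on a new sphere. A component left empty by this is not a sphere, so again $\chi$ increases.

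**Lemma 5.** Let $S$ be connected, with $\chi(S)\le0$ and a metric of constant curvature. Let $D_1,D_2$ be homotopic non-cellular diagrams on $S$ without null-homotopic components.

1. They are joined by moves (a) and (b).
2. Any union $\Gamma$ of closed geodesics representing their components misses a simple closed curve that bounds no disc.

*Proof.* Choose reducing curves $\gamma_i$ for $D_i$. Neither bounds a disc. If $\gamma_i$ bounds a Möbius band, the link components in that band are even powers of its core. Push them off the core by (b), and replace $\gamma_i$ by the core. Now $\gamma_i$ bounds neither a disc nor a Möbius band, so it is isotopic to a simple closed geodesic (see [Ep]). By (a) we may assume that it is one.

*Hyperbolic case.* Cutting along $\gamma_i$ gives a hyperbolic surface with geodesic boundary. In it, each component of $D_i$ is homotopic to a closed geodesic that lies in the interior or covers a boundary circle. By uniqueness of geodesics in $S$, the curve $\gamma_i$ is either disjoint from $\Gamma$ or a connected component of $\Gamma$. Also, a move (b) takes $D_i$ to a diagram $D_i'$ whose components are arbitrarily close, as parametrized curves, to these geodesics.

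A thin neighbourhood $U$ of $\Gamma$ misses $\gamma_1$, or else misses a boundary curve of a slightly wider neighbourhood of $\gamma_1$. This proves part 2.

Corresponding oriented lifts of $D_1'$ and $D_2'$ are close to the same oriented geodesics. So $D_1'$ and $D_2'$ are homotopic in $U$. This is a move (b), which proves part 1.

*Flat case.* We first arrange that $\gamma_1=\gamma_2$. On a torus, each link component is a nonzero multiple of both curves, so the curves are isotopic.

On a Klein bottle, each $\gamma_i$ is isotopic to the non-separating two-sided curve $\sigma_0$ or to one of two disjoint one-sided curves $\sigma_1,\sigma_2$ [Lic]. A non-contractible curve missing $\sigma_0$ is zero in $H_1(S;\mathbb Q)$, whereas one missing $\sigma_1$ or $\sigma_2$ is not. So either both $\gamma_i$ are $\sigma_0$, or both are one-sided. If $\gamma_i=\sigma_2$, its complement is a Möbius band with core $\sigma_1$. We then push $D_i$ off $\sigma_1$ and replace $\gamma_i$ by $\sigma_1$.

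Both diagrams now lie in $U=S\setminus\gamma_1$, an open annulus or Möbius band.

* In an annulus, the homotopy class of a co-oriented curve is determined by its algebraic intersection number with an oriented closed curve of $S$ that crosses $\gamma_1$ once. The normal direction supplies the signs.
* In a Möbius band, the two oriented lifts have opposite winding numbers. The class is therefore determined by the absolute winding number, which can be read from $H_1(S;\mathbb Q)$.

Both quantities are invariant under homotopy in $S$. Hence $D_1$ and $D_2$ are homotopic in $U$, which proves part 1.

Finally, $\Gamma$ consists of finitely many leaves of the foliation by closed geodesics parallel to $\gamma_1$. Any other leaf proves part 2. ∎

**Lemma 6.** Any two homotopic non-cellular diagrams $D_1,D_2$ on $\Sigma$ are joined by moves (a), (b) and (c).

*Proof.* Match their components by a homotopy, and choose reducing curves $\gamma_i$.

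Suppose that some component $K$ is removable. If $\gamma_i$ bounds no disc, the components of its complement are $\pi_1$-injective. Then a move (b) shrinks $K$ to a small circle in a face.

If $\gamma_i$ bounds a disc, that disc contains a component $K'$. This component is removable, since otherwise the other side of $\gamma_i$ would be an empty disc. Shrink $K'$ by (b) and then, if $K'\ne K$, shrink $K$ by (c).

Once $K$ is a small circle in both diagrams, one move (c) joins them.

Now suppose that no component is removable. A sphere then carries a single link component and has no reducing curve. No projective plane occurs, since a co-oriented curve on it is null-homotopic.

If $\gamma_1$ and $\gamma_2$ lie on different components of $\Sigma$, take the diagram equal to $D_1$ on the component containing $\gamma_1$ and to $D_2$ elsewhere. It is one move (b) from each $D_i$. If they lie on the same component $S$, use (b) to make the diagrams agree off $S$, and apply Lemma 5. ∎

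**Lemma 7.** If a diffeomorphism $\psi$ of $\Sigma$ preserves an irreducible class, then $\Delta_\Sigma(L,\psi L)=0$ for every $L$ in that class.

*Proof.* The function $\Delta_\Sigma$ is additive and invariant under diffeomorphisms. So $\Delta_\Sigma(L,\psi L)$ does not depend on the choice of $L$ in the class, and
$$\Delta_\Sigma(L,\psi^NL)=N\Delta_\Sigma(L,\psi L).$$
Choose $L$ in the collar. It suffices to show that some $\widetilde\psi^N$, $N\geq1$, is isotopic to the identity, since then $\psi^NL$ is isotopic to $L$.

After taking a power, $\widetilde\psi$ preserves each component of $\widetilde\Sigma$ and the homotopy class of each lifted link component. On spheres it is isotopic to the identity.

Let $S$ be any other component of $\Sigma$. Irreducibility excludes removable components, so all link components on $S$ are non-contractible and $\chi(S)\le0$. Their geodesic representatives cut $S$ into discs, since otherwise a nearby diagram would have a reducing curve. The lifted geodesics therefore cut $\widetilde S$ into discs.

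A mapping class that fixes such a filling system has finite order. Indeed, only finitely many isotopy classes of simple closed curves have a given total intersection number with the system. So a power fixes any prescribed finite set of curves, and the Alexander method [FM, §2.3] applies. ∎

**Proof of Theorem 3.** Choose one model diagram in each irreducible class up to diffeomorphism, and give each model an arbitrary value. We define $\Phi$ on abstract diagrams with $\chi(D)\ge j$ by downward induction on $j$. We require
$$\Phi(D')-\Phi(D)=\Delta_\Sigma(D,D')\tag{6}$$
for all homotopic diagrams on all surfaces with $\chi(\Sigma)\ge j$. For $j>2m$ there is nothing to do.

Consider a homotopy class on a surface with $\chi(\Sigma)=j$. By induction, $\Phi$ is already defined on its non-cellular diagrams. By (∗) and induction, (6) holds across each move (a), (b), (c). By Lemma 6, it holds for any two non-cellular diagrams in the class.

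If the class contains a non-cellular diagram $D_0$, put
$$\Phi(D)=\Phi(D_0)+\Delta_\Sigma(D_0,D)$$
for its cellular diagrams. By the preceding paragraph, this does not depend on $D_0$.

If the class is irreducible, use the same formula, with $D_0$ the image of its model under a diffeomorphism. By Lemma 7, the result does not depend on the diffeomorphism.

A cellular diagram determines its surface up to diffeomorphism. So these rules define $\Phi$ on abstract diagrams with $\chi(D)=j$, and (6) holds. This completes the induction.

By (6), $\Phi$ is a stable invariant with the required jumps. Adding a function of the flat link gives the prescribed values. ∎

**Corollary 8.** Every flat link is represented by an irreducible class, unique up to diffeomorphism. Every flat link is uniquely of the form $\mu\sqcup O^{j}$ with $\mu$ reduced.

*Proof.* If a class is reducible, choose a non-cellular diagram $D$ in it and pass to $\Sigma(D)$. This raises $\chi$, so the process stops.

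For uniqueness, run the preceding construction with $f=0$. It gives an invariant of flat links taking arbitrary values on the models.

Finally, the split unknots correspond exactly to the spheres in the irreducible representative. ∎

For virtual links this corollary is known. It is due to Ilyutko, Manturov and Nikonov; see [CFS, Lemma 2.1].

## 6. The diagrams $T_\mu$ are linearly independent

Put $h=v-1$. Since $s=(v^{-1}-v)/d$, the ring $\Lambda$ embeds in $\mathbb Q(d)((h))$. Let $\mathcal R=\mathbb Q(d)[[h]]$, and put $\alpha=v^2-1$ and $\beta=vs$. Then
$$\alpha,\beta\in h\mathcal R,\qquad \alpha+\beta d=0,$$
and the skein relation reads $L_+-L_-=\alpha L_-+\beta L_0$.

Fix integers $p_\mu$, one for each reduced flat link. We construct compatible invariants $Q_i$ with values in $\mathcal R/h^i$ that satisfy (2) and $Q_i(T_\mu)=p_\mu$. Start with $Q_0=0$. Given $Q_i$, the formula
$$f(L_\times)=\alpha Q_i(L_-)+\beta Q_i(L_0)$$
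is well defined in the torsion-free group $\mathcal R/h^{i+1}$.

At a kink, $L_0=L_-\sqcup O$. So $f=(\alpha+\beta d)Q_i(L_-)=0$, and (I1) holds. For two double points,
$$f(L_{\times+})-f(L_{\times-})=\alpha^2Q_i(L_{--})+\alpha\beta\big(Q_i(L_{-0})+Q_i(L_{0-})\big)+\beta^2Q_i(L_{00}).$$
This is symmetric in the two points, so (I2) holds.

By Corollary 8, the links $T_\mu\sqcup O^j$ represent each flat link once. Theorem 3 gives an invariant $Q_{i+1}$ with jumps $f$ and with value $d^jp_\mu$ on $T_\mu\sqcup O^j$.

Modulo $h^i$, it has the same jumps and initial values as $Q_i$, so it reduces to $Q_i$. Hence it satisfies the skein relation. The function
$$L\mapsto Q_{i+1}(L\sqcup O)-dQ_{i+1}(L)$$
has zero jumps and zero initial values, so it vanishes. This completes the induction.

The limit of the $Q_i$ defines a $\Lambda$-linear map $\mathcal S\to\mathbb Q(d)((h))$ with $T_\mu\mapsto p_\mu$. Since the $p_\mu$ are arbitrary, the $T_\mu$ are linearly independent.

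## 7. The diagrams $T_\mu$ span

Let $\mathcal S_c$ be the span of the diagrams with at most $c$ crossings, and let $\mathcal S_{-1}=0$. Fix $c\ge0$. For diagrams with at most $c$ crossings, write $D\approx D'$ if
$$D-v^{2i}D'\in\mathcal S_{c-1}\quad\text{for some integer }i.$$
This is an equivalence relation. It holds for two diagrams of the same link and, by (2), for two diagrams that differ by crossing changes.

Give each surface a metric of constant curvature.

**Lemma 9.** Let $D$ have at most $c$ crossings on $\Sigma$. There are diagrams $D_i\approx D$, homotopic to $D$ and with at most $c$ crossings, whose components converge uniformly to closed geodesics or constant loops.

*Proof.* Among all diagrams with these three properties, choose a sequence whose total length tends to the infimum. Parametrize the components at constant speed. By Arzelà–Ascoli, we may assume that each component $\kappa_i$ converges uniformly to a loop $\kappa$ and that its length tends to some $\lambda$.

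If $\mathrm{dist}(\kappa(\theta),\kappa(\theta'))=\lambda|\theta-\theta'|$ for all sufficiently close $\theta,\theta'$, then $\kappa$ is a geodesic or is constant. Otherwise there are $\eta>0$ and a short parameter interval on which, for all large $i$, the arc of $\kappa_i$ is at least $\eta$ longer than the distance between its ends. This arc lies in a strictly convex embedded disc $U$, whose boundary we take in general position with respect to $D_i$.

Replace each arc of $D_i\cap U$ by the geodesic chord with the same ends, and each closed component in $U$ by a tiny circle without crossings. After a small perturbation we obtain a homotopic diagram $D_i'$ that is shorter by at least $\eta/2$. Two chords cross at most once, and only if their ends alternate. So the number of crossings has not increased.

Change the crossings of $D_i$ in $U$ so that its strands are layered and each is descending. The resulting tangle is isotopic, relative to the boundary, to the chords layered in the same order together with split unknots. Hence $D_i'\approx D_i$. For large $i$ this contradicts the definition of the infimum. ∎

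**Lemma 10.** If $D$ and $D'$ are homotopic on $\Sigma$ and each has at most $c$ crossings, then $D\approx D'$.

*Proof.* Order and lift the components so that corresponding lifts are homotopic in $\widetilde\Sigma$. By Lemma 9, we may assume that each lift is as close as we wish to a geodesic or a constant loop.

Let $\lambda$ be a loop that meets its base point only at its two ends. Define the *descending knot* $K(\lambda)$ by following $\lambda$ with strictly decreasing height and closing up vertically over the base point. A homotopy through such loops, with fixed base point, gives an isotopy of these knots.

Place the lifts as descending knots in successive layers of the collar, using generic base points. This changes only the over- and undercrossing data of the diagram. So it suffices to choose a base point on each lift $\kappa$ such that the isotopy class of $K(\kappa)$ in its layer depends only on the homotopy class of $\kappa$.

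Suppose that $\kappa$ is null-homotopic. Then it lies in a disc: either the surface is a sphere, or it has no contractible closed geodesic and $\kappa$ is close to a point. So $K(\kappa)$ is the unknot.

Otherwise $\kappa$ is close to $\gamma^p$, where $\gamma$ is a primitive oriented closed geodesic and $p\ge1$. The homotopy class determines $p$ and $\gamma$, except that on a torus $\gamma$ is determined only up to translation. Translation is an isotopy of the layer, so we may regard $\gamma$ as fixed.

Fix a short arc $\rho$ that starts at a point $q\notin\gamma$ and crosses $\gamma$ once, transversally, at a simple point $q_0$. Let $\rho_0$ be its segment from $q$ to $q_0$. Base $\kappa$ at the *first* point $q_1$ where $\rho$ meets it, and let $\rho_1$ be the segment from $q$ to $q_1$. After a small perturbation, $q_1$ does not lie over a crossing.

The vertical rectangle over $\rho_1$ meets $K(\kappa)$ only in its closing segment. Pushing that segment across the rectangle gives
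$$K(\kappa)\cong K(\rho_1\kappa\rho_1^{-1}).$$
The short homotopy from $\kappa$ to $\gamma^p$ misses $q$, and it carries $q_1$ to a point on the single branch of $\gamma$ near $q_0$. Hence
$$K(\rho_1\kappa\rho_1^{-1})\cong K(\rho_0\gamma^p\rho_0^{-1}).$$
The last knot is the same for $D$ and $D'$. ∎

**End of the proof of Theorem 2.** Let $D$ have at most $c$ crossings, and place it on $\Sigma(D)$. If its class is reducible, the class contains a non-cellular diagram with at most $c$ crossings:

* If there is a removable component, replace it by a small circle in a face.
* If there is none, use Lemma 9. By Lemma 5(2), the limiting geodesics miss a simple closed curve that bounds no disc. So does $D_i$ for large $i$.

By Lemma 10, this new diagram is $\approx D$, and it has larger $\chi$. Repeating the step, we reach a diagram $D^*\approx D$ with at most $c$ crossings in the irreducible class of the flat link of $D$.

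By Lemma 10 we may assume that $D^*$ has no crossings on spheres. Thus $D^*=E\sqcup O^j$, where $E$ lies in the irreducible class of a reduced flat link $\mu$.

By minimality, $T_\mu$ also has at most $c$ crossings. The same procedure gives $T_\mu\approx T_\mu^*$, with $T_\mu^*$ in an irreducible class. By Corollary 8, the diagrams $T_\mu^*$ and $E$ are homotopic after a diffeomorphism. Lemma 10 then gives $E\approx T_\mu$. Therefore
$$D\in v^{2i}d^{\,j}\,T_\mu+\mathcal S_{c-1}$$
for some $i$. By induction on $c$, the $T_\mu$ span $\mathcal S$. Together with §6, this proves Theorem 2, and hence Theorem 1. ∎

## References

[BBC] R. Bradford, C. Butler, S. Chmutov, *Arrow ribbon graphs*, J. Knot Theory Ramifications 21 (2012).

[Bo] M. Bourgoin, *Twisted link theory*, Algebr. Geom. Topol. 8 (2008).

[BR] B. Bollobás, O. Riordan, *A polynomial of graphs on surfaces*, Math. Ann. 323 (2002).

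[CDELM] S. Chmutov, Q. Deng, J. Ellis-Monaghan, S. Lando, W. Moltmaker, *Thistlethwaite theorems for knotoids and linkoids*, arXiv:2412.12357.

[CFS] V. Chernov, D. Freund, R. Sadykov, *Minimizing intersection points of curves under virtual homotopy*, arXiv:1708.03064.

[Ch] S. Chmutov, *Generalized duality for graphs on surfaces and the signed Bollobás–Riordan polynomial*, arXiv:0711.3490.

[CJKL] M. Chlouveraki, J. Juyumaya, K. Karvounis, S. Lambropoulou, with an appendix by W. B. R. Lickorish, *Identifying the invariants for classical knots and links from the Yokonuma–Hecke algebras*, arXiv:1505.06666.

[CKS] J. S. Carter, S. Kamada, M. Saito, *Stable equivalence of knots on surfaces and virtual knot cobordisms*, J. Knot Theory Ramifications 11 (2002).

[CP1] S. Chmutov, I. Pak, *The Kauffman bracket and the Bollobás–Riordan polynomial of ribbon graphs*, arXiv:math/0404475.

[CP2] S. Chmutov, I. Pak, *The Kauffman bracket of virtual links and the Bollobás–Riordan polynomial*, arXiv:math/0609012.

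[CV] S. Chmutov, J. Voltz, *Thistlethwaite's theorem for virtual links*, arXiv:0704.1310.

[DFKLS] O. Dasbach, D. Futer, E. Kalfagianni, X.-S. Lin, N. Stoltzfus, *The Jones polynomial and graphs on surfaces*, arXiv:math/0605571.

[Ep] D. B. A. Epstein, *Curves on 2-manifolds and isotopies*, Acta Math. 115 (1966).

[FM] B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[GS] M. de Graaf, A. Schrijver, *Making curves minimally crossing by Reidemeister moves*, J. Combin. Theory Ser. B 70 (1997).

[HS] J. Hass, P. Scott, *Shortening curves on surfaces*, Topology 33 (1994).

[Ja] F. Jaeger, *Tutte polynomials and link polynomials*, Proc. Amer. Math. Soc. 103 (1988).

[KL] E. Kalfagianni, X.-S. Lin, *The HOMFLY polynomial for links in rational homology 3-spheres*, Topology 38 (1999).

[Kr] V. Krushkal, *Graphs, links, and duality on surfaces*, arXiv:0903.5312.

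[Ku] G. Kuperberg, *What is a virtual link?*, Algebr. Geom. Topol. 3 (2003).

[Lic] W. B. R. Lickorish, *Homeomorphisms of non-orientable two-manifolds*, Proc. Cambridge Philos. Soc. 59 (1963).

[Lie] J. Lieberum, *Skein modules of links in cylinders over surfaces*, arXiv:math/9911174.

[Lin] X.-S. Lin, *Finite type link invariants of 3-manifolds*, Topology 33 (1994).

[MMP] A. Morozov, And. Morozov, A. Popolitov, *On ambiguity in knot polynomials for virtual knots*, arXiv:1511.08242.

[Mo] I. Moffatt, *Knot invariants and the Bollobás–Riordan polynomial of embedded graphs*, arXiv:math/0605466.

[Pr] J. Przytycki, *Skein module of links in a handlebody*, in Topology '90, de Gruyter, 1992.
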